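\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Stability of Concentrated Vortex Patches]
{A direct proof of the nonlinear stability of concentrated planar vortex patches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Cao and Wang: in a bounded planar domain, steady vortex patches that concentrate at a non-degenerate local minimum point of the Robin function are nonlinearly stable. The earlier argument rests on a local uniqueness theorem for a free boundary problem. We show instead, by elementary estimates, that the kinetic energy drops quadratically with the $L^1$ distance from the given patch.
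\end{abstract}

\maketitle

\section{Introduction}

Let an ideal fluid of unit density fill a bounded, simply connected domain $D\subset\R^2$ with smooth boundary and outer normal $\mathbf n$. Its velocity $\mathbf v$ and pressure $P$ obey the Euler equations
\begin{equation}\label{euler}
\begin{cases}
\partial_t\mathbf v+(\mathbf v\cdot\nabla)\mathbf v=-\nabla P,\quad \nabla\cdot\mathbf v=0&\text{in }D,\\
\mathbf v\cdot\mathbf n=0&\text{on }\partial D.
\end{cases}
\end{equation}
We write the Dirichlet Green function of $-\Delta$ in $D$ as
\[
G(x,y)=\Phi(x-y)-h(x,y),\qquad \Phi(x)=-\frac1{2\pi}\ln|x|,
\]
and put $G\omega(x)=\int_DG(x,y)\omega(y)dy$. The Robin function is $H(x)=h(x,x)$. The vorticity $\omega=\partial_1v_2-\partial_2v_1$ determines the velocity through $\mathbf v=\nabla^\perp G\omega$, where $\nabla^\perp=(\partial_2,-\partial_1)$, and \eqref{euler} becomes
\begin{equation}\label{vort}
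\partial_t\omega+\nabla\cdot(\omega\nabla^\perp G\omega)=0.
\end{equation}
Each $\omega_0\in L^\infty(D)$ generates exactly one bounded weak solution $\omega_t=\omega(\cdot,t)$ of \eqref{vort}; see \cite{Y}. This solution stays in the rearrangement class $\cR_{\omega_0}$, the set of functions on $D$ with the same distribution function as $\omega_0$. It also conserves the kinetic energy
\[
E(\omega)=\frac12\int_D\int_DG(x,y)\omega(x)\omega(y)dxdy.
\]

A vortex patch is a multiple $\lambda I_S$ of the characteristic function of a set $S\subset D$. Patches of the form $\omega=\lambda I_{\{G\omega>\mu\}}$ are steady solutions of \eqref{vort}, because then $\omega\nabla^\perp G\omega=\lambda\nabla^\perp(G\omega-\mu)^+$.

\begin{definition}\label{def}
A steady vortex patch $\bar\omega$ is \emph{stable} if to each $\tau>0$ there corresponds a $\delta>0$ such that
\[
\omega_0\in\cR_{\bar\omega},\quad\|\omega_0-\bar\omega\|_{L^1}<\delta
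\quad\Longrightarrow\quad
\|\omega_t-\bar\omega\|_{L^1}<\tau\ \text{ for all }t\ge0.
\]
\end{definition}

Our purpose is to give a simple proof of the main theorem of Cao and Wang \cite{CW}.

\begin{theorem}\label{main}
Let $x_0\in D$ be a local minimum point of $H$ at which the Hessian $\nabla^2H(x_0)$ is non-degenerate. Let $\omega_\lambda$ be a family of vortex patches such that
\begin{itemize}
\item[(i)] $\omega_\lambda=\lambda I_{\{G\omega_\lambda>\mu_\lambda\}}$ for some $\mu_\lambda>0$;
\item[(ii)] $\int_D\omega_\lambda dx=1$;
\item[(iii)] the core $\{G\omega_\lambda>\mu_\lambda\}$ lies in a disk centered at $x_0$ whose radius tends to $0$ as $\lambda\to+\infty$.
\end{itemize}
Then $\omega_\lambda$ is stable for all sufficiently large $\lambda$.
\end{theorem}

\begin{remark}
The proof, given in Section 3, yields a quantitative statement. There is $c>0$, and for each large $\lambda$ there is $\delta_\lambda>0$, such that
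\begin{equation}\label{quad}
E(\omega_\lambda)-E(w)\ge\frac c\lambda\|w-\omega_\lambda\|_{L^1}^2
\quad\text{if }w\in\cR_{\omega_\lambda}\text{ and }\|w-\omega_\lambda\|_{L^1}\le\delta_\lambda.
\end{equation}
\end{remark}

The principle that a strict extremum of the energy among isovortical flows should be stable is due to Kelvin and Arnold; see \cite[Chapter 3]{MP}. Wan and Pulvirenti \cite{WP} carried it out for circular patches, and Tang \cite{Ta} for elliptic ones. Burton \cite{B} proved that every strict local maximizer on a rearrangement class is stable.

The hypotheses of Theorem \ref{main} do not say that $\omega_\lambda$ maximizes anything, nor that its core is connected or regular. Cao and Wang therefore construct a second family of patches by Turkington's variational method \cite{T}. They identify it with $\omega_\lambda$ through the local uniqueness theorem of Cao, Guo, Peng and Yan \cite{CGPY}, reduce $L^1$ perturbations to $C^1$ perturbations as in \cite{WP}, and apply Burton's criterion. Most of the difficulty lies in \cite{CGPY}, which uses blow-up analysis, moving planes, refined expansions of the stream function and local Pohozaev identities.

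Later work has mostly concerned maximizers. The stability of sets of maximizers was proved by Cao, Wan and Wang \cite{CWW1} and by Wang \cite{W}. Very recently Cao, Wang and Wang \cite{CWW2} showed that in a smooth convex domain every energy-maximizing patch is stable. To our knowledge, the passage from such results to Theorem \ref{main} still goes through \cite{CGPY}. In another direction, \cite{CW2} confines nearly radial vortices near a minimum point of $H$ for all time, with an error that vanishes only in the limit of infinite concentration.

The proof below works with the given patch alone and has two parts. First, the core is asymptotically a disk. Indeed, a virial identity and the maximum principle give a boundary point where the fluid moves almost as fast as a patch of that area allows, and only a disk attains this speed. Secondly, a nearby patch differs from $\omega_\lambda$ by a translation and by a deformation that fixes the center of mass. The translation lowers the energy because $\nabla^2H(x_0)>0$. The deformation lowers it because of a gap in the Fourier series of the logarithm, which is wide enough to absorb crude errors. No uniqueness theorem, construction of maximizers, free boundary regularity or stability criterion is needed.

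The ingredients have their own history. The virial identity was used to prove symmetry of patches by G\'omez-Serrano, Park, Shi and Yao \cite{GPSY}. The subharmonic function in Lemma \ref{speed} is Weinberger's \cite{We}. Lemma \ref{disk} is the classical proof of the Ahlfors--Beurling inequality \cite{AB} with the remainder retained; see \cite{GK,WZ} for the links between that inequality, isoperimetry and torsion. Spectral analysis on the circle appears in \cite{WP}, and Lemma \ref{deform} integrates along rays as Christ \cite{C} and Frank and Lieb \cite{FL} do near an exact ball. The separation of position from shape also underlies the linear stability analysis of Long, Wang and Zeng \cite{LWZ}.

Section 2 introduces the rescaled problem and states the result on the shape of the core. Section 3 derives Theorem \ref{main} from it. Section 4, which does not depend on Section 3, proves the result on the shape.

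\section{Preliminaries}

We write $B_R=B_R(0)$ and $B=B_1$. The area of a set $S$ is $|S|$, and $\|\cdot\|_p$ is the $L^p$ norm. Integrals without a specified domain are over $\R^2$. The letters $C,c$ denote positive constants independent of $\lambda$, and $o(1)$ refers to $\lambda\to+\infty$.

\subsection{Conservation Laws}
Apart from textbook analysis, we use only the following standard facts about the Euler equations; see \cite{Y}, \cite[Chapter 2]{MP} and \cite[Section 3]{B}.

\begin{theorem}\label{yud}
For $\omega_0\in L^\infty(D)$, the bounded weak solution of \eqref{vort} belongs to $C([0,+\infty);L^1(D))$. It satisfies $\omega_t\in\cR_{\omega_0}$ and $E(\omega_t)=E(\omega_0)$ for all $t\ge0$.
\end{theorem}

\subsection{The Rescaled Patch}
From now on the hypotheses of Theorem \ref{main} are in force. The function $h$ is symmetric, and it is smooth on $\overline D\times D$ because $\partial D$ is smooth. Let $M(x,y)$ be the Hessian of $b\mapsto h(x+b,y+b)$ at $b=0$. The matrix $M(x_0,x_0)=\nabla^2H(x_0)$ is positive definite, so we can fix $\rho,c_0>0$ with
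\begin{equation}\label{convex}
V:=B_{2\rho}(x_0)\subset\subset D,\qquad M\ge c_0\,\mathrm{Id}\quad\text{on }V\times V.
\end{equation}
We also fix $\tilde h\in C_c^2(\R^2\times\R^2)$ equal to $h$ on $D\times V$, and take $\lambda$ so large that the core lies in $B_\rho(x_0)$.

Define $\ep>0$ by $\lambda\pi\ep^2=1$. For a point $p\in\R^2$, to be chosen in Theorem \ref{shape}, put
\[
D_\ep=\{x\mid p+\ep x\in D\},\qquad A=\{x\in D_\ep\mid G\omega_\lambda(p+\ep x)>\mu_\lambda\}.
\]
Then $A$ is open, $A\subset\subset D_\ep$, $|A|=\pi$, and $\ep\diam A\to0$ by (iii). The Green function of $D_\ep$ is $G_\ep(x,y)=G(p+\ep x,p+\ep y)$. Every $w\in\cR_{\omega_\lambda}$ has the form $\lambda I_{p+\ep S}$ with $S\subset D_\ep$ and $|S|=\pi$, and
\begin{equation}\label{scale}
\pi\|w-\omega_\lambda\|_1=|S\sd A|,\qquad
\pi^2E(w)=\cE(S):=\frac12\int_S\int_SG_\ep(x,y)dxdy.
\end{equation}

For $x,y\in\R^2$ define
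\[
k(x,y)=\tilde h(p+\ep x,p+\ep y)+\frac{\ln\ep}{2\pi},\qquad
q(x)=\int_Ak(x,y)dy+\pi\mu_\lambda,\qquad u=\Phi*I_A-q.
\]
A change of $p$ merely translates all these sets and functions. We have
\begin{equation}\label{green}
G_\ep(x,y)=\Phi(x-y)-k(x,y)\quad\text{if }x\in D_\ep\text{ and }p+\ep y\in V,
\end{equation}
and, for all $x,y\in\R^2$,
\begin{equation}\label{kq}
|\nabla^2k(x,y)|\le C\ep^2,\qquad |q(x)-q(y)|\le C\min\{1,\ep|x-y|\}.
\end{equation}

The function $u$ belongs to $C^1(\R^2)$, and by \eqref{green} it equals $\pi(G\omega_\lambda(p+\ep x)-\mu_\lambda)$ in $D_\ep$. Thus $A=\{u>0\}\cap D_\ep$, $u=0$ on $\partial A$, and $-\Delta u=I_A$ in $D_\ep$. It follows that $uI_A$ is a Lipschitz function with compact support in $D_\ep$ and with gradient $I_A\nabla u$. We may therefore integrate by parts, whatever the regularity of $\partial A$, and obtain for every $\xi\in\R^2$
\begin{equation}\label{parts}
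\int_A\nabla u\,dx=0,\qquad
\int_A|\nabla u|^2dx=\int_Au\,dx=-\frac12\int_A(x-\xi)\cdot\nabla u\,dx.
\end{equation}

\subsection{Asymptotic Shape of the Vortex Core}
The potential of the unit disk is
\[
u_0(x):=\Phi*I_B(x)=
\begin{cases}
\frac14(1-|x|^2),&|x|\le1,\\
-\frac12\ln|x|,&|x|\ge1.
\end{cases}
\]

\begin{theorem}\label{shape}
The point $p=p_\lambda$ can be chosen so that, uniformly in $x\in\R^2$,
\[
|\nabla u(x)-\nabla u_0(x)|=o(1),\qquad |u(x)-u_0(x)|\le o(1)\ln(2+|x|).
\]
\end{theorem}

A local version of this convergence was obtained by blow-up in \cite{CGPY}. We prove Theorem \ref{shape} from scratch in Section 4, and record here how it will be used.

Fix $\eta\in(0,\frac1{10}]$, write $r=|x|$, and let $U_\eta=\{1-\eta<r<1+\eta\}$. In $U_\eta$ we have $-r^{-1}\partial_ru_0\ge\frac{50}{121}>\frac25$. Outside $U_\eta$ we have $|u_0|\ge\eta/4$, and $\ln(2+r)/|u_0|$ is bounded. Hence, for $\lambda$ large depending on $\eta$,
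\begin{equation}\label{profile}
u\ge\frac\eta8\ \text{ if }r\le1-\eta,\qquad
-\frac1r\partial_ru\ge\frac25\ \text{ in }U_\eta,\qquad
u\le-\frac\eta8\ \text{ if }r\ge1+\eta.
\end{equation}
In particular $A\subset B_2$. Since $A$ is at distance at least $\rho/\ep$ from $\partial D_\ep$, we also get $B_2\subset D_\ep$. Thus for large $\lambda$
\begin{equation}\label{global}
A=\{x\in\R^2\mid u(x)>0\},\qquad B_{1-\eta}\subset A\subset B_{1+\eta},\qquad\|\nabla u\|_\infty\le1.
\end{equation}

\section{Proof of Theorem \ref{main}}

Throughout this section $p$ is the point given by Theorem \ref{shape}. We begin with translations.

\begin{lemma}\label{transl}
If $\ep|a|\le\rho$, then $\cE(A)-\cE(A+a)\ge c\,\ep^2|a|^2$.
\end{lemma}

\begin{proof}
For such $a$ we have $p+\ep(A+a)\subset V$. By \eqref{green}, $\cE(A)-\cE(A+a)=J(a)-J(0)$, where
\[
J(a)=\frac12\int_A\int_Ak(x+a,y+a)dxdy.
\]
The symmetry of $h$, the oddness of $\nabla\Phi$ and \eqref{parts} give
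\[
\nabla J(0)=\int_A\nabla q\,dx=\int_A\int_A\nabla\Phi(x-y)dxdy-\int_A\nabla u\,dx=0.
\]
By \eqref{convex}, $\nabla^2J(a)\ge\frac12\pi^2c_0\ep^2\,\mathrm{Id}$ for $\ep|a|\le\rho$. Now apply Taylor's formula.
\end{proof}

Next we treat deformations. If $T$ is a bounded measurable set and $f=I_T-I_A$, then $fu\le0$ by \eqref{global}. We measure the size of $f$ by
\[
W(f):=-\int fu\,dx=\int_{T\sd A}|u|\,dx.
\]

\begin{lemma}\label{deform}
There are constants $\lambda_0$ and $C$, and for each $R\ge2$ a number $\sigma(R)>0$, with the following property. If $\lambda>\lambda_0$, $T\subset B_R$, $f=I_T-I_A$ and $\|f\|_1\le\sigma(R)$, then
\begin{equation}\label{mass}
\int(1+|x|)|f|\,dx\le C\,W(f)^{1/2}.
\end{equation}
If in addition $\int xf\,dx=0$, then
\begin{equation}\label{gap}
\iint\Phi(x-y)f(x)f(y)dxdy\le\frac32W(f).
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta\in(0,\frac1{10}]$ be an absolute constant, to be fixed below, and take $\lambda_0$ such that \eqref{profile} and \eqref{global} hold for $\lambda>\lambda_0$. Write $W=W(f)$, $\sigma=\sigma(R)$, and $f=f_1+f_2$ with $f_1=fI_{U_\eta}$. By \eqref{profile},
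\begin{equation}\label{far}
\|f_2\|_1\le8W/\eta.
\end{equation}

In $U_\eta$ write $x=re^{i\theta}$ and $s=r^2/2$, so that $dx=dsd\theta$, and let
\[
g_\pm(\theta)=\int_0^\infty\max\{\pm f_1,0\}\,ds.
\]
By \eqref{profile}, $u$ has exactly one zero $s_0(\theta)$ on each ray, and $|u|\ge\frac25|s-s_0(\theta)|$ in $U_\eta$. On this ray the sets $\{f_1=\pm1\}$ have $s$-measure $g_\pm(\theta)$, and each lies on one side of $s_0(\theta)$. The integral of $|s-s_0|$ over such a set is at least $g_\pm^2/2$. Hence $W\ge\frac15\int_0^{2\pi}(g_+^2+g_-^2)d\theta$, and the functions $g=g_+-g_-$ and $\bar g=g_++g_-$ satisfy
\begin{equation}\label{near}
\|g\|_2^2\le5W,\qquad\|\bar g\|_2^2\le10W.
\end{equation}
Since $\|f_1\|_1=\|\bar g\|_1$ and $\|f_2\|_1\le\sigma$, we find
\[
\int(1+|x|)|f|\,dx\le3(20\pi W)^{1/2}+(1+R)\sigma^{1/2}(8W/\eta)^{1/2}.
\]
This gives \eqref{mass} if $\sigma\le(1+R)^{-2}$.

Now let $\int xf\,dx=0$. Then the kernel in \eqref{gap} may be replaced by
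\[
K(x,y)=\Phi(x-y)-\frac{x\cdot y}{2\pi}.
\]
On the unit circle this removes the first Fourier mode:
\[
K(e^{i\theta},e^{i\theta'})=\frac1{2\pi}\sum_{n\ge2}\frac{\cos n(\theta-\theta')}n.
\]
By Parseval's identity and \eqref{near},
\[
\int_0^{2\pi}\!\!\int_0^{2\pi}K(e^{i\theta},e^{i\theta'})g(\theta)g(\theta')d\theta d\theta'
=\frac1{2\pi}\sum_{n\ge2}\frac1n\Big|\int_0^{2\pi}ge^{in\theta}d\theta\Big|^2
\le\frac14\|g\|_2^2\le\frac54W.
\]
For $x=re^{i\theta}$ and $y=r'e^{i\theta'}$ in $U_\eta$, put $d=|e^{i\theta}-e^{i\theta'}|\le2$. The identity $|x-y|^2=(r-r')^2+rr'd^2$ and the triangle inequality give $(1-\eta)d\le|x-y|\le d+2\eta$. Also $|rr'-1|\le3\eta$. Using $\ln(1+t)\le\sqrt t$, we get
\[
|K(x,y)-K(e^{i\theta},e^{i\theta'})|\le C_1\sqrt{\eta/d}
\]
with an absolute constant $C_1$. As $d^{-1/2}$ is an integrable function of $\theta-\theta'$, Young's convolution inequality yields
\[
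\iint K(x,y)f_1(x)f_1(y)dxdy\le\frac54W+C_2\sqrt\eta\,\|\bar g\|_2^2\le\Big(\frac54+10C_2\sqrt\eta\Big)W,
\]
where $C_2$ is again absolute. We fix $\eta$ so that $10C_2\sqrt\eta\le\frac18$.

The rest of the double integral in \eqref{gap} is estimated by \eqref{far} and the Cauchy--Schwarz inequality:
\[
\iint K(x,y)f_2(x)(f+f_1)(y)dxdy\le\frac{8W}\eta\cdot2\sigma^{1/2}\sup_{x\in B_R}\|K(x,\cdot)\|_{L^2(B_R)}.
\]
This is at most $\frac18W$ if $\sigma$ is small in terms of $R$. Since $\frac54+\frac18+\frac18=\frac32$, \eqref{gap} follows.
\end{proof}

The two estimates can be added, because translations and deformations interact only weakly.

\begin{lemma}\label{energy}
The following holds for all large $\lambda$, with $c$ independent of $\lambda$ and $R$. Let $R\ge2$, let $S\subset D_\ep$ have area $\pi$, and put $a=\frac1\pi\int x(I_S-I_A)dx$. If
\[
\ep|a|\le\rho,\qquad S-a\subset B_R,\qquad|S\sd(A+a)|\le\sigma(R),
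\]
then
\[
\cE(A)-\cE(S)\ge c\big(\ep^2|a|^2+|S\sd(A+a)|^2\big).
\]
\end{lemma}

\begin{proof}
Let $f=I_{S-a}-I_A$ and $W=W(f)$. Then $\int f\,dx=0$, $\int xf\,dx=0$ and $\|f\|_1=|S\sd(A+a)|$. Put $f_a=f(\cdot-a)=I_S-I_{A+a}$. Expanding the energy and using \eqref{green}, we obtain
\begin{equation}\label{expand}
\cE(S)=\cE(A+a)+\int(u+\pi\mu_\lambda-\zeta)f\,dx+\frac12\int_{D_\ep}\int_{D_\ep}G_\ep(x,y)f_a(x)f_a(y)dxdy,
\end{equation}
where
\[
\zeta(x)=\int_A\big(k(x+a,y+a)-k(x,y)\big)dy.
\]
The term $u+\pi\mu_\lambda$ contributes $-W$. By \eqref{kq} we have $|\nabla\zeta|\le C\ep^2|a|$, so \eqref{mass} gives
\[
\Big|\int\zeta f\,dx\Big|=\Big|\int(\zeta-\zeta(0))f\,dx\Big|\le C\ep^2|a|W^{1/2}\le\frac18W+C\ep^4|a|^2.
\]

For the last term of \eqref{expand}, let $\psi=G_\ep f_a\in H_0^1(D_\ep)$ and $\varphi=\Phi*f_a$. Both have Laplacian $-f_a$ in $D_\ep$, so $\int_{D_\ep}|\nabla\psi|^2=\int_{D_\ep}\nabla\psi\cdot\nabla\varphi$. Since $f_a$ has mean zero, $\varphi=O(|x|^{-1})$ and $\nabla\varphi=O(|x|^{-2})$ at infinity. The Cauchy--Schwarz inequality and \eqref{gap} now give
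\[
\int_{D_\ep}f_a\psi\,dx=\int_{D_\ep}|\nabla\psi|^2dx\le\int|\nabla\varphi|^2dx=\iint\Phi(x-y)f(x)f(y)dxdy\le\frac32W.
\]
Inserting these bounds in \eqref{expand} and using Lemma \ref{transl}, we arrive at
\[
\cE(A)-\cE(S)\ge(c\,\ep^2-C\ep^4)|a|^2+\Big(1-\frac18-\frac34\Big)W.
\]
Since $\ep\to0$, and $W\ge c\|f\|_1^2$ by \eqref{mass}, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a large $\lambda$, and then $R$ with $D_\ep\subset B_{R-1}$. We first prove \eqref{quad}. Let $S\subset D_\ep$ have area $\pi$, define $a$ as in Lemma \ref{energy}, and put $m=|(A+a)\sd A|$. We have $|a|\le R|S\sd A|$, and $m\to0$ as $a\to0$. So if $|S\sd A|$ is small enough, depending on $\lambda$, then $|a|\le1$, $m\le\sigma(R)$, and the hypotheses of Lemma \ref{energy} hold.

At a point $x\in(A+a)\sd A$, exactly one of $u(x)$ and $u(x-a)$ is positive, so $|u(x)|\le|a|$ by \eqref{global}. Thus \eqref{mass} with $T=A+a$ gives $m^2\le C|a|m$, that is, $m\le C|a|$. Therefore $|S\sd A|\le|S\sd(A+a)|+C|a|$, and Lemma \ref{energy} yields
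\[
\cE(A)-\cE(S)\ge c\,\ep^2|S\sd A|^2.
\]
By \eqref{scale}, this is \eqref{quad}.

It suffices to check Definition \ref{def} for $0<\tau\le\delta_\lambda$. With $c$ as in \eqref{quad}, choose $\delta\in(0,\tau)$ such that $\delta\|G\omega_\lambda\|_\infty<c\tau^2/\lambda$. Let $\omega_0\in\cR_{\omega_\lambda}$ and $\|\omega_0-\omega_\lambda\|_1<\delta$. By Theorem \ref{yud}, for all $t\ge0$ we have $\omega_t\in\cR_{\omega_\lambda}$ and
\[
E(\omega_\lambda)-E(\omega_t)=E(\omega_\lambda)-E(\omega_0)
=\int_D(\omega_\lambda-\omega_0)G\omega_\lambda\,dx-E(\omega_0-\omega_\lambda)<\frac c\lambda\tau^2,
\]
because $E\ge0$. By \eqref{quad}, the continuous function $t\mapsto\|\omega_t-\omega_\lambda\|_1$ never takes the value $\tau$. It starts below $\tau$, so it stays below $\tau$.
\end{proof}

\begin{remark}
At a minimum point of $H$, the local uniqueness theorem of \cite{CGPY} follows as a by-product. Let $\omega'_\lambda$ be a second family satisfying (i)--(iii) with the same $x_0$. Let $A'$ be its core, rescaled about its own point from Theorem \ref{shape}. Write $\omega_\lambda'=\lambda I_{p+\ep S}$ and define $a$ as in Lemma \ref{energy}. Then $\ep|a|\to0$ by (iii), and $S-a$ is the translate of $A'$ with the same center of mass as $A$. Both $A$ and $A'$ satisfy the inclusions in \eqref{global} for any fixed $\eta$ once $\lambda$ is large, so $S-a\subset B_2$ and $|S\sd(A+a)|\to0$. For large $\lambda$, Lemma \ref{energy} with $R=2$ gives $E(\omega_\lambda)>E(\omega'_\lambda)$ unless $\omega_\lambda=\omega'_\lambda$. Exchanging the two families, we conclude that $\omega_\lambda=\omega'_\lambda$. Unlike \cite{CGPY}, this argument does not cover saddle points.
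\end{remark}

\section{Proof of Theorem \ref{shape}}

For a bounded measurable set $T$, put
\[
N_T(x)=-\nabla(\Phi*I_T)(x)=\frac1{2\pi}\int_T\frac{x-y}{|x-y|^2}dy.
\]
Thus $-\nabla u=N_A+\nabla q$, where $|\nabla q|\le C\ep$ by \eqref{kq}, and $N_B(x)=x/2$ on $\overline B$. The first lemma does not depend on the choice of $p$.

\begin{lemma}\label{speed}
There is a point $z\in\partial A$ with $|N_A(z)|\ge\frac12-o(1)$.
\end{lemma}

\begin{proof}
Take $\xi\in A$ in \eqref{parts}. This gives
\[
2\int_Au\,dx=\frac1{2\pi}\int_A\int_A\frac{(x-\xi)\cdot(x-y)}{|x-y|^2}dxdy+\int_A(x-\xi)\cdot\nabla q\,dx.
\]
Exchanging $x$ and $y$ and averaging, we see that the double integral equals $|A|^2/2=\pi^2/2$. The last integral is $O(\ep\diam A)=o(1)$. By \eqref{parts} again, the function $Q=|\nabla u|^2+u$ therefore satisfies
\[
\int_AQ\,dx=2\int_Au\,dx=\frac\pi4+o(1).
\]
In $A$ we have $\Delta u=-1$, so $u$ is smooth there and
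\[
\Delta Q=2|\nabla^2u|^2-1\ge(\Delta u)^2-1=0.
\]
Since $Q$ is continuous on $\overline A$, it attains its maximum at some $z\in\partial A$. There $u(z)=0$, and so
\[
|\nabla u(z)|^2=Q(z)\ge\frac1\pi\int_AQ\,dx=\frac14+o(1).
\]
As $|\nabla q|\le C\ep$, the lemma follows.
\end{proof}

\begin{lemma}\label{disk}
The point $p$ can be chosen so that $|z|=1$ and $|A\sd B|\to0$.
\end{lemma}

\begin{proof}
Changing $p$ translates $A$ and $z$ together and leaves the vector $N_A(z)$ unchanged. We choose $p$ so that $z=N_A(z)/|N_A(z)|$. Consider the locally integrable function
\[
F(y)=\frac{2z\cdot(z-y)}{|z-y|^2}-1=\frac{1-|y|^2}{|z-y|^2},
\]
which is positive in $B$ and negative outside $\overline B$. Since $|A|=|B|$, Lemma \ref{speed} gives
\[
\int_{A\sd B}|F|\,dy=\int_BF\,dy-\int_AF\,dy=4\pi z\cdot\big(N_B(z)-N_A(z)\big)=4\pi\Big(\frac12-|N_A(z)|\Big)\le o(1).
\]
Outside the annulus $U_\eta$, whose area is $4\pi\eta$, we have
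\[
|F(y)|\ge\frac{\big|1-|y|\big|}{1+|y|}\ge\frac\eta3.
\]
Hence $\limsup_{\lambda\to+\infty}|A\sd B|\le4\pi\eta$ for every small $\eta>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shape}]
Take $p$ from Lemma \ref{disk} and let $m=|A\sd B|=o(1)$. Among sets of area $m$, the integral of $|x-y|^{-1}$ in $y$ is largest for the disk centered at $x$. Thus
\begin{equation}\label{bath}
\int_{A\sd B}\frac{dy}{|x-y|}\le2\sqrt{\pi m}\quad\text{for all }x\in\R^2.
\end{equation}
Since $u-u_0=\Phi*(I_A-I_B)-q$, it follows that $|\nabla u-\nabla u_0|\le\sqrt{m/\pi}+C\ep$. This is the first assertion.

For the second, note that $u(z)=u_0(z)=0$, and put $\ell=|x-z|\le1+|x|$. We have
\[
\frac{|x-y|}{|z-y|}\le1+\frac\ell{|z-y|}\le(1+\ell)\Big(1+\frac1{|z-y|}\Big),
\]
and the same holds with $x$ and $z$ exchanged. Consequently
\[
2\pi|\Phi(x-y)-\Phi(z-y)|\le\ln(1+\ell)+\frac1{|x-y|}+\frac1{|z-y|}.
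\]
Integrating over $y\in A\sd B$ and using \eqref{bath} and \eqref{kq}, we obtain
\[
|u(x)-u_0(x)|\le Cm\ln(1+\ell)+C\sqrt m+C\min\{1,\ep\ell\}.
\]
By concavity of the logarithm, $\min\{1,\ep\ell\}\le\ln(1+\ell)/\ln(1+\ep^{-1})$. All three terms are therefore at most $o(1)\ln(2+|x|)$, uniformly in $x$.
\end{proof}

\end{document}
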